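# A Short Proof That Best Responses Are Piecewise Linear, with a Corrected Piece Count

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Reeves and Wellman that, in a class of two-player infinite games of incomplete information, best responses to piecewise linear strategies are piecewise linear. The proof needs no formula for expected utility. The theorem is false as printed in two respects: best responses need not exist, and the stated bound on the number of pieces fails, even in a first-price auction. We prove piecewise linearity for the whole class, at every type that has a best response, with a corrected bound that is tight up to a factor depending only on the inverse Ackermann function. We also recover the original bound under conditions met by the standard mechanisms.

## 1 Introduction

In a game of incomplete information (Harsanyi, 1967), each agent privately observes a *type*, and a strategy assigns an action to every type. A *best response* for a type is an action that maximizes its expected utility against the opponent's strategy. When types and actions are real numbers, strategies are infinite objects. To compute with them exactly, one wants a finitely described family of strategies that is closed under taking best responses.

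Reeves and Wellman (2004) proposed the piecewise linear strategies. Suppose the payoff has $I$ linear regions, the opponent's type density has $J$ constant pieces, and the opponent's strategy has $K$ linear pieces. Their Theorem 1 asserts that the best response is piecewise linear with at most

$$2(I-1)(J+K-2) \tag{1}$$

piece boundaries.

Our purpose is to simplify the proof. We cannot prove the statement verbatim, because the bound (1) is false (Theorems 3 and 4). Theorem 1 below establishes piecewise linearity for the same class of games, with a valid bound, and Corollary 2 recovers (1) in the usual applications.

The original argument derives expected utility in closed form, using clamped integration limits and conditional expectations, with cases for zero, positive and negative slopes. We use only the degree of the answer, which follows from the midpoint rule. The rest is the observation that a quadratic cannot alternate in sign at four points.

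## 2 Attainment and Piece Counts

Consider a first-price auction with ties split evenly, in which the opponent always bids $0$. A type $t>0$ earns $t-a$ from a bid $a>0$, earns $t/2$ from the bid $0$, and earns nothing from a negative bid. The supremum $t$ is not attained. A theorem about the whole class can therefore speak only of types that have a best response.

The difficulty with (1) is more serious. The original proof takes as candidate actions the breakpoints of expected utility and the stationary points between them, each a linear function of the type. It then uses the fact that a maximum of $n$ lines has at most $n$ pieces. This step has two gaps.

First, $N$ breakpoints give up to $2N+1$ candidates, of which only $N+1$ are counted. Second, the functions to be compared are the candidates' *utilities*. The utility of a stationary point is quadratic in the type, and it is available only while that point stays between its breakpoints. A candidate can therefore be optimal, drop out, and return. Sections 5.2 and 5.3 turn these two gaps into counterexamples.

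## 3 Payoffs, Strategies, and Action Cells

Types and actions are real numbers. Write $t,a$ for the agent's type and action, and $t',a'$ for the opponent's. Thresholds $\beta_2\le\dots\le\beta_I$ split the line into consecutive intervals $R_1,\dots,R_I$, called *regions*. A region may be a single point, and a threshold may belong to either side. The payoff is

$$u(t,a,t',a')=\theta_i t+\rho_i a+\theta_i' t'+\rho_i' a'+\phi_i\qquad\text{if } a+\alpha a'\in R_i. \tag{2}$$

A function is *piecewise linear* if the line splits into finitely many intervals, its *pieces*, on each of which it is affine.[^1] The opponent plays a piecewise linear strategy $s$ with $K$ pieces. Its type $T$ has a density that is constant on each of $J$ intervals partitioning the line. Expected utility is

$$EU(t,a)=E\,[u(t,a,T,s(T))].$$

The density and the strategy together have at most $M=J+K-2$ piece boundaries. These cut the line into open intervals, of which the two unbounded ones have probability zero. Call the bounded ones *spans*. There are fewer than $M$ spans, and on each the density is constant and $s$ is affine.

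Let $\mathcal E$ be the set of limits of $s$ at the ends of spans, taken from inside the span. Define the *action breakpoints* by

$$Z=\{\beta_i-\alpha e:\ 2\le i\le I,\ e\in\mathcal E\},\qquad N=|Z|\le 2(I-1)(J+K-2).$$

The $N$ points of $Z$ and the $N+1$ open intervals of $\mathbb R\setminus Z$ are the *cells*. These $2N+1$ cells partition the action line and are ordered from left to right.

Finally, let $\lambda_4(n)$ be the greatest length of a sequence over $n$ symbols in which adjacent terms differ and no two symbols form a subsequence $xyxyxy$. In such a sequence each pair of symbols is adjacent at most four times, so

$$\lambda_4(n)\le 4\binom n2+1. \tag{3}$$

[^1]: We allow a boundary to belong to either adjacent piece, and a piece to be a single point. Reeves and Wellman attach each boundary to the piece on its left. Converting to that convention changes a strategy at finitely many types and adds no boundaries.

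## 4 Piecewise Linearity and Computation of Best Responses

The idea is to give each cell one affine rule, which supplies a best response whenever the cell contains one. We then label each type by the cell it uses and show that the label changes only a bounded number of times.

**Theorem 1** *For every payoff, type distribution and opponent strategy as in Section 3, there is a piecewise linear function $r$ such that $r(t)$ is a best response for every type $t$ that has one. Moreover:*

*(a) $r$ has at most $\lambda_4(2N+1)$ pieces, and hence at most $4N(2N+1)$ boundaries;*

*(b) if the sequence $\theta_1,\dots,\theta_I$ is monotone, $r$ can be chosen with at most $2N$ boundaries.*

*Proof.* **Step 1. For $a$ in a cell $C$, $EU(t,a)$ equals a polynomial $P_C(t,a)$ of degree at most two.**

If $C$ is a point, $EU$ is affine in $t$. So let $C$ be open, and fix a span. On it the map $\tau\mapsto a+\alpha s(\tau)$ is affine. As $a$ moves through $C$, the two end values of this map never equal a threshold, because $a\notin Z$. Each threshold is therefore crossed inside the span either for no $a\in C$ or for all $a\in C$. In the latter case the crossing point is affine in $a$.

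The crossing points thus cut the span into intervals with endpoints affine in $a$, on each of which one fixed case of (2) applies. The integral of the payoff over such an interval is its length times the payoff at its midpoint. Both factors are affine in $(t,a)$. Multiplying by the density and summing gives $P_C$.

**Step 2. Each cell $C$ has an affine rule $r_C$ such that, whenever $C$ contains a best response for $t$, the action $r_C(t)$ lies in $C$ and is a best response.**

For $C=\{z\}$ take $r_C=z$. For open $C$, write $\partial P_C/\partial a=pa+qt+w$, which vanishes at any best response in $C$. If $p\ne0$, take $r_C(t)=-(qt+w)/p$. If $p=0$, the derivative vanishes on all of $C$ or nowhere, so any constant rule with value in $C$ will do.

Put $v_C(t)=P_C(t,r_C(t))$. This polynomial has degree at most two, and it equals $EU(t,r_C(t))$ whenever $r_C(t)\in C$.

**Step 3. Labels cannot alternate at six types.**

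Label each type that has a best response by the leftmost cell containing one. Suppose $t_1<\dots<t_6$ are labeled alternately by two cells. Call the left cell $C$ and the right cell $D$.

Each of $t_2,\dots,t_5$ carries one of these labels and lies between two types carrying the other. Rules are affine and cells are intervals, so $r_C(t)\in C$ and $r_D(t)\in D$ at all four types. Hence $v_C-v_D\ge0$ at those labeled $C$. At those labeled $D$ we have $v_C-v_D<0$, since there $C$ contains no best response. But $v_C-v_D$ is convex or concave, so one of the sets $\{v_C-v_D<0\}$ and $\{v_C-v_D\ge0\}$ is an interval. This is a contradiction.

It follows that the labeled types, in increasing order, form at most $\lambda_4(2N+1)$ maximal runs of constant label. Enlarge the runs to intervals that partition the line, and set $r=r_C$ on each interval whose run has label $C$. With Step 2 and (3), this proves (a).

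**Step 4. If $\theta$ is monotone, labels are monotone.**

Replacing $t$ by $-t$ if necessary, assume $\theta_1\le\dots\le\theta_I$. By (2), $EU(t,a)=tA(a)+B(a)$, where $A(a)$ is the expected value of $\theta_i$ over the region containing $a+\alpha s(T)$. So $A$ is nondecreasing.

Let $t_1<t_2$ have best responses $a_1,a_2$, and suppose $a_2<a_1$. Then

$$EU(t_1,a_2)-EU(t_1,a_1)\ \ge\ EU(t_2,a_2)-EU(t_2,a_1)\ \ge\ 0,$$

so $a_2$ is also a best response for $t_1$. The label therefore never moves left as the type increases. There are at most $2N+1$ runs, which proves (b). $\square$

The proof uses no outside result. If we add the estimate $\lambda_4(n)=\Theta(n2^{\hat\alpha(n)})$ of Agarwal, Sharir and Shor (1989), where $\hat\alpha$ is the inverse Ackermann function, part (a) gives $O(N2^{\hat\alpha(N)})$ pieces.

The proof also yields an algorithm. At type $t$, among the cells with $r_C(t)\in C$, choose the leftmost one that maximizes $v_C(t)$. By Step 2 this is the label of $t$ whenever $t$ has a best response. The choice can change only where a nonconstant rule meets an end of its cell, or at a root of a nonzero difference $v_C-v_D$. These $O(N^2)$ types cut the line into intervals, and it suffices to test each such type and one type in each interval. This takes polynomially many arithmetic operations, comparisons and square roots.

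## 5 Examples

We first identify cases in which the bound (1) is correct. We then show that it fails for a monotone game with a discontinuous opponent strategy, and for a nonmonotone game with a continuous one.

### 5.1 Standard Mechanisms

**Corollary 2** *Suppose $\theta$ is monotone. If $s$ is continuous, or if the thresholds take at most $(I-1)/2$ distinct values, then $r$ can be chosen with at most $2(I-1)(J+K-2)$ boundaries.*

*Proof.* In the first case $|\mathcal E|\le M$. In the second, $|\mathcal E|\le 2M$ and there are at most $(I-1)/2$ distinct thresholds. Either way $N\le(I-1)M$, and Theorem 1(b) applies. $\square$

Every game in Table 1 of Reeves and Wellman (2004) has monotone $\theta$. All but one are encoded with $I=3$ and $\beta_2=\beta_3$, the middle region being reserved for ties. So (1) holds against every piecewise linear strategy in their first-price, Vickrey, vicious Vickrey, all-pay, shared-good, supply-chain and bargaining games. In the remaining game, voluntary participation, it holds against continuous strategies.

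### 5.2 First-Price Auction with Two Regions

Let the payoff be $t-a$ if $a\ge a'$, and $0$ otherwise. This is (2) with $I=2$, $\alpha=-1$ and $\beta_2=0$. Ties will have probability zero.

Fix $n\ge1$, and put $L=2n+1$, $\varepsilon=1/(100n^2)$ and $W=2L+2n\varepsilon$. Let $T$ be uniform on $[0,W]$, so $J=3$. The opponent bids $s(\tau)=\tau/2$ for $\tau\le2L$. Cut $(2L,W]$ into $n$ intervals of length $2\varepsilon$, and on the $k$th let $s$ rise linearly from $2k-1$ to $2k$. The last piece continues past $W$. Thus $K=n+1$, and the bound (1) equals $2n+4$.

**Theorem 3** *In this game every type in $(0,2L)$ has a best response, and every piecewise linear strategy that best responds at these types has at least $3n$ boundaries. So (1) fails for all $n\ge5$.*

*Proof.* Let $h(a)$ be the length of $[0,a]\cap\bigcup_{k=1}^n[2k-1,2k]$. A bid $a\in[0,L]$ wins with probability $2(a+\varepsilon h(a))/W$, so

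$$\tfrac W2\,EU(t,a)=(t-a)(a+\varepsilon h(a))=\tfrac{t^2}4-\left(a-\tfrac t2\right)^2+\varepsilon(t-a)h(a). \tag{4}$$

Fix $t\in(0,2L)$. Bids outside $(0,t)$ earn at most zero, the bid $t/2$ earns more, and bids above $L$ are worse than $L$. By continuity best responses exist, and they lie in $(0,t)\cap(0,L]$.

On that set the last term of (4) lies between $0$ and $2Ln\varepsilon\le0.06<1/16$. Comparison with the bid $t/2$ shows that every best response $a$ satisfies

$$|a-t/2|<1/4. \tag{5}$$

We have $h(a)=k$ on $[2k,2k+1]$ and $h(a)=a-k$ on $[2k-1,2k]$. The derivative of (4) with respect to $a$ is therefore

$$t-2a-\varepsilon k\ \text{ on }(2k,2k+1),\qquad (1+\varepsilon)(t-2a)+\varepsilon k\ \text{ on }(2k-1,2k).$$

These facts determine the best response on the following intervals of types.

| Types | Range of $k$ | Unique best response |
|---|---|---|
| $4k+\frac12<t<4k+\frac32$ | $0,\dots,n$ | $\frac t2-\frac{\varepsilon k}2$ |
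| $4k-\frac32<t<4k-\frac12$ | $1,\dots,n$ | $\frac t2+\frac{\varepsilon k}{2(1+\varepsilon)}$ |
| $4k<t<4k+\varepsilon k$ | $1,\dots,n$ | $2k$ |

In the first two rows, (5) places the best response in $(2k,2k+1)$ and $(2k-1,2k)$ respectively, so it is the zero of the derivative. In the third row, (5) places it in $(2k-1,2k+1)$, where the derivative is positive to the left of $2k$ and negative to the right.

The table lists $3n+1$ distinct affine functions, each forced on an open interval. Each requires its own piece. $\square$

For $n=5$ the best response needs at least 15 boundaries, whereas (1) allows 14. Counting conventions do not rescue the bound. If $s$ is charged two extra pieces for the types outside $[0,W]$, the bound becomes $2n+8$ and fails for $n\ge9$.

### 5.3 A Segment Game

One might hope to repair (1) by enlarging its constant. To rule this out we use a theorem of Wiernik and Sharir (1988): there are arbitrarily large families of $n$ line segments whose upper envelope has $\Omega(n\hat\alpha(n))$ edges.

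After rescaling, segment $k\in\{0,\dots,n-1\}$ is the graph of an affine function $g_k$ over $[x_k^-,x_k^+]\subseteq[0,1]$, with $|g_k|\le1$ there. Taking a generic point under each edge gives $t_1<\dots<t_m$ in $[0,1]$ and $\delta>0$ with the following properties. We have $m=\Omega(n\hat\alpha(n))$. Within distance $\delta$ of $t_j$, one segment $k_j$ is defined and strictly highest. Finally, $k_j\ne k_{j+1}$.

Let $T$ be uniform on $[0,1]$, let $s(\tau)=\tau$, and let $\alpha=1$. Take thresholds $0,1,\dots,3n-1$. Then $I=3n+1$, $J=3$ and $K=1$, and the bound (1) equals $12n$. Fix $0<\varepsilon<\min(1,\delta^2/4)$, and define

$$\xi_k(a)=x_k^-+(a-3k)(x_k^+-x_k^-),\qquad u_k^\pm(t,a)=x_k^\pm\left(t-\tfrac12\xi_k(a)\right)+\varepsilon g_k(x_k^\pm).$$

The payoff is $u_k^-$ if $a+a'\in(3k,3k+1)$, it is $u_k^+$ if $a+a'\in(3k+1,3k+2)$, and it is $-3$ in the other regions. Thresholds are hit with probability zero, so they may be assigned to either side. This payoff has the form (2).

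**Theorem 4** *In this game every type in $[0,1]$ has a best response, and every piecewise linear strategy that best responds at these types has $\Omega(n\hat\alpha(n))$ pieces. So no constant multiple of (1) is a valid bound.*

*Proof.* Let $t\in[0,1]$, and call $[3k,3k+1]$ the $k$th *window*. An action $a=3k+y$ in this window receives $u_k^-$ with probability $1-y$ and $u_k^+$ with probability $y$. Writing $x=\xi_k(a)$, which ranges over $[x_k^-,x_k^+]$, we get

$$EU(t,a)=\tfrac12t^2-\tfrac12(x-t)^2+\varepsilon g_k(x)\ \ge\ -\tfrac32. \tag{6}$$

Actions outside the windows are never optimal. Suppose $a$ is at distance $d\in(0,1]$ from the nearest window, and the nearest end of that window has expected utility $e\ge-3/2$. The slope of $u_k^\pm$ in $a$ is at most $1/2$ in absolute value, so

$$EU(t,a)\le(1-d)(e+d/2)-3d\le e-d.$$

More distant actions earn $-3$. Hence best responses exist, and they correspond to the pairs $(k,x)$ that maximize (6).

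At $t=t_j$, comparison with the pair $(k_j,t_j)$ shows that a maximizer has $(x-t_j)^2\le4\varepsilon<\delta^2$. Segment $k_j$ is strictly highest at such an $x$, so $k=k_j$. Thus the best responses of $t_j$ and $t_{j+1}$ lie in different windows. A single affine piece containing both types would send some intermediate type to an action outside all windows. So $t_1,\dots,t_m$ lie in $m$ different pieces. $\square$

Here $N=3n+1$. The worst-case number of pieces is therefore $\Omega(N\hat\alpha(N))$ and $O(N2^{\hat\alpha(N)})$.

## 6 Related Work

The closest work is Reeves and Wellman (2004), whose method is also presented by Reeves (2005). The class of games, the action breakpoints, and the use of breakpoints and stationary points as candidates are all theirs. We replace their evaluation of expected utility and their counting argument. We know of no other proof of their theorem and no earlier correction. Rabinovich et al. (2013) study games with continuous types and finitely many actions. There, when utility is linear in the type, best responses are given by a maximum of lines.

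Bounding an envelope by forbidding alternations goes back to Davenport and Schinzel (1965) and was brought into computational geometry by Atallah (1985). Step 3 is the standard argument for partially defined functions; see Sharir and Agarwal (1995). Step 4 is the increasing-differences argument of Topkis (1978), of the kind Athey (2001) applies to Bayesian games. Bhathena et al. (2024) likewise count the pieces of the conjugate of a piecewise quadratic function by showing that the least optimal index is monotone. Buklei (2026) uses the Wiernik–Sharir segments to force many transitions in a different parametric problem, optimal matching on the line.

## 7 Conclusion

Best responses in the Reeves–Wellman class are piecewise linear wherever they exist, because each action cell needs only one affine rule and two rules can trade places only a few times. The published count of boundaries holds for the standard mechanisms in their usual encodings, but in general it fails by an unbounded factor. It remains to locate the worst case between $N\hat\alpha(N)$ and $N2^{\hat\alpha(N)}$.
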